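\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pit}{\mathcal P}
\newcommand{\Inv}{\mathcal I}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\title{A converse to Pitman's theorem and a Robinson--Schensted correspondence\\ for space-time Brownian motion in affine Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Brownian motion with drift and the moving cone $\{(t,x):x\in tA\}$, where $A$ is an alcove of an arbitrary irreducible affine Weyl group. We show how to rebuild the free Brownian motion from the process conditioned to stay in the cone. A random chain in the Bruhat order and independent exponential variables specify $n$ inverse Pitman transforms. Applied to the conditioned process, they produce a process which converges to Brownian motion, at rate $1/n$ in total variation for the increments after any positive time. Such a converse was previously available only when $A$ is an interval. We then prove that the Brownian path is in measure-preserving bijection with two independent objects, the conditioned process and a sequence of string parameters, and we give the inverse map explicitly. The proofs combine volumes of string polytopes with a last passage formula for iterated Pitman transforms.
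\end{abstract}

\section{Introduction}

\paragraph{The process and a summary of the results}
Let $R$ be an irreducible reduced crystallographic root system in a Euclidean space $V$ of dimension $r$. Let $\alpha_1,\dots,\alpha_r$ be its simple roots and $\theta$ its highest root, scaled so that $|\theta|^2=2$. Put $\alpha_0=-\theta$, $I=\{0,\dots,r\}$, $\alpha^\vee=2\alpha/|\alpha|^2$, and
\[
a_i(t,x):=\langle\alpha_i^\vee,x\rangle+\delta_{i0}\,t,\qquad
\mathcal C:=\{(t,x):a_i(t,x)>0\text{ for all }i\in I\}.
\]
The section of $\mathcal C$ at time $t$ is $tA$, where the simplex $A$ is the fundamental alcove. The reflections $s_i$ in the faces of $A$ generate the affine Weyl group $W$. For $r=1$, after a Brownian scaling, $\mathcal C$ is the cone $\{0<x<t\}$ of \cite{F}.

Fix $\gamma\in A$. Let $B$ be a standard Brownian motion in $V$ with drift $\gamma$, started at $0$. Let $X$ be the same process conditioned so that $(t,X(t))\in\mathcal C$ for all $t>0$.

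A \emph{path} is a continuous function $\eta$ from $[0,T]$ or $[0,\infty)$ to $V$ with $\eta(0)=0$. We write $a_i\eta(t)$ for $a_i(t,\eta(t))$. The Pitman transforms are
\[
\Pit_i\eta(t):=\eta(t)-\Big(\min_{[0,t]}a_i\eta\Big)\alpha_i .
\]
Along a word $\bi=(i_1,i_2,\dots)$ in the alphabet $I$ we set $\eta_0=\eta$ and
\begin{equation}\label{eq:iter}
\xi_k(t):=-\min_{[0,t]}a_{i_k}\eta_{k-1},\qquad
\eta_k:=\Pit_{i_k}\eta_{k-1}=\eta_{k-1}+\xi_k\,\alpha_{i_k}.
\end{equation}
The values of the $\xi_k$ at the final time, finite or not, are the \emph{string parameters} $\xi^{\bi}(\eta)$. For a word of length $n$ we write $\Pit_{\bi}\eta=\eta_n$.

For a finite Weyl group, finitely many Pitman transforms turn the free process into the conditioned one, and the string parameters record exactly what has been lost \cite{BBO,BBO2}. This is the Brownian form of the Robinson--Schensted correspondence. For an affine group there is no longest word, and in general no finite inversion formula.

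We solve the inverse problem for every affine Weyl group. Starting from $X$ and explicit independent randomness, we construct processes $Y_n$ which are mapped onto $X$ by $n$ Pitman transforms and which converge to $B$ (Theorem~\ref{thm:converse}). We then construct an isomorphism of probability spaces
\[
B\ \longleftrightarrow\ (Z,\Xi),
\]
where $Z$ has the law of $X$ and $\Xi$ is the sequence of string parameters of $B$, independent of $Z$ (Theorem~\ref{thm:RS}). Both directions are explicit, and on any half-line $[s,\infty)$ with $s>0$ both stabilize after finitely many transforms. It follows that $Z$ is the only information which survives all the iterated transforms (Corollary~\ref{cor:tail}).

The identification of the law of $Z$ is the direct form of Pitman's theorem, due to Bougerol and Defosseux for $r=1$ \cite{BD}. We need it to state the bijection, and we deduce it from the converse. The subject of this article is the inverse direction: the reconstruction, the independence and the injectivity.

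\paragraph{Method and plan of the article}
Section~\ref{sec:prelim} recalls what we use about the conditioned process and Littelmann paths. Section~\ref{sec:converse} proves the converse. Its main point is that the weighted volume of a string polytope is a space-time harmonic function, which is on average almost zero on $\partial\mathcal C$, and is therefore close to the persistence probability. Section~\ref{sec:lpp} writes sums of string parameters as last passage values over chains of submodules (Theorem~\ref{thm:greene}). Sums and intersections of submodules then give a monotonicity property which replaces planarity. Section~\ref{sec:RS} combines the two parts.

\paragraph{Related literature}
For $r=1$, Franceschi \cite{F} determined the Martin boundary of the killed process and computed its harmonic functions and persistence probabilities by compensation. Defosseux \cite{D1,D2} studied the conditioned process in all ranks and related it to affine Lie algebras and to the Brownian sheet.

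Pitman's theorem \cite{P} was extended to type $A$ by O'Connell and Yor \cite{OY}, and to all finite Coxeter groups by Biane, Bougerol and O'Connell \cite{BBO,BBO2}. Lecouvey, Lesigne and Peign\'e treated random walks on Kac--Moody weight lattices \cite{LLP1} and inverse transforms of infinite paths in finite type \cite{LLP2}. Bougerol and Defosseux \cite{BD} treated the interval, found that a correction has to be added to the iterated transforms, and asked about higher rank; see also \cite{D3}. The closest work to ours is that of Defosseux and Herent \cite{DH}. They proved the converse for $r=1$, using Demazure crystals, and suggested that these might serve in greater generality. We follow their idea of applying inverse transforms with random string parameters. In rank one the string cone is simplicial and its exponential measure is a product, which is not so in general.

Theorem~\ref{thm:greene} extends the Greene formula of \cite{BBO} beyond finite type. Its modules are the standard Demazure submodules of injective modules over preprojective algebras \cite{GLS}. The use of the submodule lattice is borrowed from \cite{BKT}, and the induction step is a form of the invariance of last passage values under Pitman transforms \cite{DOV}. Volume formulas indexed by Bruhat chains go back to Chevalley; see \cite{Kn}.

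\section{Probabilistic and combinatorial preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants which depend only on $R$ and $\gamma$, unless stated otherwise. There are positive integers $n_i$ such that
\begin{equation}\label{eq:marks}
\sum_{i\in I}n_i\,a_i(t,x)=t .
\end{equation}
A path is \emph{strictly dominant} if $\eta(t)\in tA$ for $t>0$ and, when it is defined on $[0,\infty)$, $a_i\eta(t)\to\infty$ for every $i$.

\paragraph{The conditioned process}
Let $p_u$ and $p^A_u$ be the transition densities of driftless Brownian motion, free and killed outside $A$. Let $\Delta>0$ be the ground state of $A$, with eigenvalue $\lambda>0$. Let $U$ be the Doob transform by $\Delta$ of the killed process, started at $\gamma$. As in \cite{BD,D2} we define $X(t):=tU(1/t)$. This path is almost surely strictly dominant.

For $z\in\mathcal C$, let $h(z)$ be the probability that $z+(u,B(u))\in\mathcal C$ for all $u\geq0$. Since $uB(1/u)$ is a Brownian motion started at $\gamma$, we have
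\[
h(t,ty)=p^A_{1/t}(\gamma,y)/p_{1/t}(\gamma,y).
\]
For the same reason, the law of $X$ on $[t,\infty)$ is that of $B$, restricted to the event that $B$ stays in the cone from time $t$ on, and weighted by $e^{\lambda/t}\Delta(B(t)/t)/\Delta(\gamma)$. Hence $X$ is the $h$-transform of $B$ killed outside $\mathcal C$, and
\begin{equation}\label{eq:invh}
\E\big[1/h(t,X(t))\big]=\int_Ae^{\lambda/t}\frac{\Delta(y)}{\Delta(\gamma)}\,p_{1/t}(\gamma,y)\,dy\leq Ce^{\lambda/t}.
\end{equation}

\paragraph{Inverse Pitman transforms}
Let $f=a_j\eta$ and $\xi(t)=-\min_{[0,t]}f$, so that $a_j\Pit_j\eta=f+2\xi$. For $p\leq q$,
\begin{equation}\label{eq:min}
\min_{[p,q]}(f+2\xi)=\min_{[p,q]}f+\xi(p)+\xi(q).
\end{equation}
This is clear if $\xi(p)=\xi(q)$. Otherwise the two minima are $\xi(p)$ and $-\xi(q)$.

For $x\geq0$ and a final time $T\leq\infty$, define
\[
\Inv_j^x\eta(t):=\eta(t)-\min\Big(x,\inf_{t\leq u\leq T}a_j\eta(u)\Big)\alpha_j,
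\qquad
\Inv^x_{\bj}:=\Inv_{j_1}^{x_1}\cdots\Inv_{j_n}^{x_n},
\]
where in the second formula $\bj$ is a word and $x\in\R_+^n$. By \eqref{eq:min}, $\Inv_j^{\xi(T)}\Pit_j\eta=\eta$ whenever $\xi(T)<\infty$. The value $\Inv_j^x\eta(t)$ depends only on $\eta$ after time $t$.

\paragraph{Affine weights and the Bruhat order}
We add a coordinate and consider $\hat V=\{(t,x,d)\}=\R\times V\times\R$. It contains the affine simple roots $\hat\alpha_i=(0,\alpha_i,\delta_{i0})$, and $W$ acts on it by $s_iz=z-a_i(z)\hat\alpha_i$. This is the weight space of the untwisted affine Kac--Moody algebra of $R$ \cite{Kac}. The last coordinate never affects the $a_i$, and we omit it when it plays no role. Put
\[
\nu(t,x,d):=\langle\gamma,x\rangle-t|\gamma|^2/2+d,\qquad
\nu_i:=\nu(\hat\alpha_i)=\tfrac12|\alpha_i|^2a_i(1,\gamma)>0 .
\]
By checking on generators, one finds for $u\in W$ and $z=(t,x,d)$
\begin{equation}\label{eq:nu}
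\nu(u^{-1}z)-\nu(z)=\langle u\gamma-\gamma,x\rangle-\tfrac t2\big(|u\gamma|^2-|\gamma|^2\big).
\end{equation}
In particular, with $\hat\gamma=(1,\gamma,0)$,
\[
\kappa(v):=\nu(\hat\gamma-v\hat\gamma)=\tfrac12|v\gamma-\gamma|^2 .
\]

The \emph{walls} are the hyperplanes $\{\langle\alpha,\cdot\rangle=k\}$, with $\alpha\in R$ and $k\in\Z$. The length $\ell(v)$ is the number of walls separating $v\gamma$ from $\gamma$. We write $v\lessdot v'$ if $\ell(v')=\ell(v)+1$ and $v'\gamma$ is the mirror image of $v\gamma$ in a wall. These are the covering relations of the Bruhat order. If that wall is orthogonal to $\alpha\in R$, we set
\[
b(v,v'):=|v'\gamma-v\gamma|/|\alpha| .
\]

\paragraph{Demazure crystals and string cones}
Let $w=s_{j_1}\cdots s_{j_n}$ be a reduced expression, with word $\bj$. Let $\pi$ be a polygonal path in $\overline{\mathcal C}$ with rational vertices, ending at an integral weight $z$. Let $e_i,f_i$ be Littelmann's root operators. On the paths generated from $\pi$, the maximal power of $e_i$ is $\Pit_i$, and the powers of $f_i$ invert it \cite[\S2.2]{BBO}. We use four results, all valid for symmetrizable Kac--Moody algebras.

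\begin{itemize}
\item[(D1)] \cite{K1,L1,L2} The set $\mathbb B_w(\pi)$ of the paths $f_{j_1}^{x_1}\cdots f_{j_n}^{x_n}\pi$ depends only on $w$ and is stable under every $e_i$. Its character is $\mathsf D_{j_1}\cdots\mathsf D_{j_n}e^z$, where $\mathsf D_j=(1-e^{-\hat\alpha_j})^{-1}(1-e^{-\hat\alpha_j}s_j)$.

\item[(D2)] \cite[\S1]{L3} The map $\Pit_{\bj}$ sends $\mathbb B_w(\pi)$ to $\pi$. There is a rational polyhedral cone $\Gamma_{\bj}\subset\R_+^n$ such that $\xi^{\bj}$ is a bijection from $\mathbb B_w(\pi)$ onto the integer points of
\[
\Gamma_{\bj}(z):=\{x\in\Gamma_{\bj}:\varphi_k(x,z)\geq0\text{ for all }k\},
\qquad
\varphi_k(x,z):=a_{j_k}\Big(z-\sum_{l>k}x_l\hat\alpha_{j_l}\Big)-x_k .
\]

\item[(D3)] \cite{K1,K2,L2} The crystal generated by $\pi$ embeds in Kashiwara's crystal $B(\infty)$, compatibly with the $e_i$. Thus the string parameters of $\eta\in\mathbb B_w(\pi)$ along any word are a function of $\xi^{\bj}(\eta)$, and this function does not depend on $\pi$.

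\item[(D4)] \cite{L1} If $\pi(t)=\gamma t$ on $[0,N]$, then $\mathbb B_w(\pi)$ consists of Lakshmibai--Seshadri paths. These have successive velocities $u_1\hat\gamma,u_2\hat\gamma,\dots$ with $w\geq u_1>u_2>\cdots$. A change from $u_l$ to $u_{l+1}$ at time $t$ is allowed if and only if some saturated chain joining them has $t\,b(v,v')\in\Z$ at each cover.
\end{itemize}

We write $\nu\cdot x=\sum_k\nu_{j_k}x_k$.

\begin{lemma}[Continuous paths]\label{lem:cont}
Let $\pi$ be strictly dominant on $[0,T]$ and let $x\in\Gamma_{\bj}(T,\pi(T))$, or let $T=\infty$ and $x\in\Gamma_{\bj}$. Put $\eta=\Inv^x_{\bj}\pi$.
\begin{itemize}
\item[(a)] We have $\Pit_{\bj}\eta=\pi$ and $\xi^{\bj}(\eta)=x$. For finite $t\leq T$ we have $\xi^{\bj}(\eta|_{[0,t]})\in\Gamma_{\bj}(t,\pi(t))$.
\item[(b)] The string parameters of $\eta$ along any word depend on $x$ only, and not on $\pi$ or $T$.
\item[(c)] If $T=\infty$, then for large $T'$ the path $\eta|_{[0,T']}$ equals $\Inv_{\bj}^x(\pi|_{[0,T']})$.
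\end{itemize}
\end{lemma}

\begin{proof}
All the transforms commute with the dilations $(t,x)\mapsto(Nt,Nx)$ and are continuous for the uniform norm. Let $T<\infty$. For rational data, a dilation reduces (a) and (b) to (D2) and (D3). For the last assertion of (a), note that after a further dilation $\eta|_{[0,t]}$ is obtained from $\pi|_{[0,t]}$ by the operators $f_{j_n},\dots,f_{j_1}$.

In general, approximate $\pi$ by rational polygonal paths, and $x$ by rational points of $\Gamma_{\bj}$ close to $(1-\epsilon)x$. These points satisfy $\varphi_k>0$, so the statements pass to the limit.

If $T=\infty$, then after some finite time each $\Inv_{j_k}^{x_k}$ just subtracts $x_k\alpha_{j_k}$. This gives (c), and reduces (a) and (b) to a finite final time.
\end{proof}

\section{The converse theorem via string cones}\label{sec:converse}

\subsection{Reconstruction of the free process}

Choose a saturated chain $1=v_0\lessdot v_1\lessdot\dots\lessdot v_n$ with probability proportional to
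\begin{equation}\label{eq:chain}
\prod_{k=1}^n\frac{b(v_{k-1},v_k)}{\kappa(v_k)} .
\end{equation}
Given the chain, let $\tau_1,\dots,\tau_n$ be independent exponential variables with rates $\kappa(v_1),\dots,\kappa(v_n)$. Let $\pi_n$ be the polygonal path which moves with velocity $v_n\gamma$ for a time $\tau_n$, then with velocity $v_{n-1}\gamma$ for a time $\tau_{n-1}$, and so on, and finally with velocity $\gamma$ forever. In particular $\pi_0(t)=\gamma t$.

\begin{theorem}[Converse to Pitman's theorem]\label{thm:converse}
Let $X$ be independent of $\pi_n$. Let $\bj$ be a reduced word of $v_n$, and set
\[
x:=\xi^{\bj}(\pi_n),\qquad Y_n:=\Inv^x_{\bj}X .
\]
Then $\Pit_{\bj}Y_n=X$, and $Y_n$ converges in law to $B$. More precisely, for $t,u\in(0,1]$ one can couple $Y_n$ and $B$ so that the following hold.
\begin{itemize}
\item[(i)] The difference $Y_n-B$ is constant on $[t,\infty)$, outside an event of probability at most $Ce^{\lambda/t}/n$.
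\item[(ii)] We have $\sup_{[0,\infty)}|Y_n-B|\leq2u$, outside an event of probability at most $Ce^{\lambda/t}/n+Ct/u^2$.
\end{itemize}
\end{theorem}

The proof gives a statement for each fixed $w\in W$. Put
\[
m_w:=\int_{\Gamma_{\bj}}e^{-\nu\cdot x}dx,\qquad
\mathcal V_w(z):=\int_{\Gamma_{\bj}(z)}e^{-\nu\cdot x}dx,\qquad
\epsilon_w:=\sum_{j:\,ws_j>w}\nu_j\frac{m_{ws_j}}{m_w}.
\]
By (D1), (D2) and Riemann sums, these do not depend on the reduced word $\bj$ of $w$. Let $Y_w=\Inv^x_{\bj}X$, where $x$ is independent of $X$ and has density $e^{-\nu\cdot x}/m_w$ on $\Gamma_{\bj}$. We shall prove (i) and (ii) for $Y_w$, with $\epsilon_w$ in place of $1/n$.

\begin{remark}[Rank one]
For $r=1$ the cone is $\{x_1\geq0,\ x_2/1\geq x_3/2\geq\dots\geq x_n/(n-1)\geq0\}$; see \cite{BD}. Direct integration gives $\epsilon_w=O(1/\ell(w))$ for every $w$. This is the setting of \cite{DH}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:converse}}

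\paragraph{From Bruhat chains to string cones}

\begin{lemma}[Law of the string parameters]\label{lem:chain}
We have $\pi_n=\Inv^x_{\bj}\pi_0$. Given $v_n=w$, the vector $x$ has density $e^{-\nu\cdot x}/m_w$ on $\Gamma_{\bj}$. Moreover $\E[\epsilon_{v_n}]\leq C/n$.
\end{lemma}

\begin{proof}
First let $\gamma$ and $T$ be rational, and apply (D4) on $[0,NT]$ for suitably divisible $N$. Paths with fewer than $n+1$ velocities number $O(N^{n-1})$. Each of the others follows a saturated chain from $w$ to $1$. After rescaling by $N$, its break times are free in the lattices $(Nb(v_{k-1},v_k))^{-1}\Z$, apart from being ordered. Compare with (D2) and let $N\to\infty$. For continuous $G$ we obtain
\[
\sum_{1=v_0\lessdot\dots\lessdot v_n=w}\ \prod_kb(v_{k-1},v_k)\int_{\tau\geq0,\ \sum\tau_k\leq T}G(x(\tau))\,d\tau
=\int_{\Gamma_{\bj}(T,T\gamma)}G(x)\,dx .
\]
We also obtain $\Pit_{\bj}\pi_n=\pi_0$ and $\sum_k\tau_k(\hat\gamma-v_k\hat\gamma)=\sum_kx_k\hat\alpha_{j_k}$. These identities extend to all $\gamma\in A$ by continuity. Applying $\nu$ to the last one gives $\nu\cdot x=\sum_k\kappa(v_k)\tau_k$.

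Let $T\to\infty$. This proves the first two assertions, and shows that $m_w$ is the sum of \eqref{eq:chain} over the chains ending at $w$. With $M_n=\sum_{\ell(w)=n}m_w$ we get
\[
\E[\epsilon_{v_n}]\leq C\,\frac{M_{n+1}}{M_n}\leq C\max_{\ell(v)=n}\ \sum_{v'\gtrdot v}\frac{b(v,v')}{\kappa(v')} .
\]
For $v\neq1$, the distance $|v\gamma-\gamma|$ is comparable to $\ell(v)$. So each term is at most $C/n$.

It remains to bound the number of covers of $v$. We have $\ell(v)=\mathcal N(v\gamma)+O(1)$, where $\mathcal N(y)=\sum_{\alpha>0}|\langle\alpha,y\rangle|$. The mirror images of $v\gamma$ in the walls orthogonal to $\alpha$ are the points $y+s\alpha^\vee$, where $y\perp\alpha$ is fixed and $s$ runs through a translate of $\Z$. The function $s\mapsto\mathcal N(y+s\alpha^\vee)-2|s|$ is even and convex. Hence only boundedly many of these images have length $n+1$.
\end{proof}

\paragraph{Volumes as harmonic functions}

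\begin{lemma}[Comparison with the persistence probability]\label{lem:vol}
For $z\in\mathcal C$ we have $\mathcal V_w(z)\leq m_w\,(h(z)+\epsilon_w)$.
\end{lemma}

\begin{proof}
Evaluate the character in (D1), for the weight $Nz$, at $\nu/N$, and divide by $N^n$. No real root vanishes at $\nu$, and $N^{-1}\mathsf D_j$ tends to $\hat\alpha_j^{-1}(1-s_j)$. We obtain on $\overline{\mathcal C}$ a finite sum
\[
\mathcal V_w(z)=\sum_{u\in W}q_w(u)\,e^{-\nu(z-uz)},
\qquad\text{with}\quad
q_{ws_j}(1)=\frac{q_w(1)+q_w(s_j)}{\nu_j}\quad\text{if }ws_j>w .
\]
By \eqref{eq:nu}, $\mathcal V_w$ is space-time harmonic for $B$. It lies between $0$ and $m_w$, and it is nondecreasing in each $a_i(z)$.

If $(i_k)$ is a reduced word of $u$, then $z-uz=\sum_ka_{i_k}(z)\beta_k$ with positive roots $\beta_k$. Letting all the $a_i(z)$ tend to infinity therefore gives $q_w(1)=m_w$.

Now let $a_j(z)=0$. If $ws_j<w$, choose a reduced word of $w$ ending with $j$. Then $x_n=0$ on $\Gamma_{\bj}(z)$, and $\mathcal V_w(z)=0$. If $ws_j>w$, let the other $a_i(z)$ increase to infinity. Only the terms $u=1$ and $u=s_j$ survive, so
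\[
\mathcal V_w(z)\leq q_w(1)+q_w(s_j)=\nu_jm_{ws_j}.
\]
Thus $\mathcal V_w\leq m_w\epsilon_w$ on $\partial\mathcal C$. Optional stopping at the exit time of $\mathcal C$ gives the result.
\end{proof}

\paragraph{Domination by a process with Brownian increments}
Let $\mathsf P$ be the law of $B$. The next lemma is a form of Burke's theorem; compare \cite{OY}.

\begin{lemma}[One transform]\label{lem:burke}
For $\varphi\geq0$ and a path $\omega$ on $[0,L]$, put
\[
\zeta(u)=\Big(-\varphi-\min_{[0,u]}a_j\omega\Big)_+,\qquad
\omega'=\omega+\zeta\alpha_j,\qquad
\varphi'=\varphi+a_j\omega(L)+\zeta(L).
\]
The map $(\varphi,\omega)\mapsto(\varphi',\omega')$ is injective. It sends the measure $e^{\nu_j\zeta(L)}d\varphi\,\mathsf P(d\omega)$ to $d\varphi'\,\mathsf P(d\omega')$, where $\varphi$ and $\varphi'$ range over $\R_+$.
\end{lemma}

\begin{proof}
The function $\varphi+a_j\omega+\zeta$ is the Skorokhod reflection of $\varphi+a_j\omega$. Its time reversal is the Skorokhod reflection of $u\mapsto\varphi'+a_j\omega'(L-u)-a_j\omega'(L)$. This gives injectivity.

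Replace $\gamma$ by its orthogonal projection $\gamma_0$ on $\{a_j(1,\cdot)=0\}$. Then $a_j\omega$ has no drift. Reflected Brownian motion is reversible for Lebesgue measure, and the component of $\omega$ orthogonal to $\alpha_j$ is unchanged. So the map preserves the product measure. Changing the drift back to $\gamma$ introduces a density proportional to $e^{\langle\gamma-\gamma_0,\omega(L)\rangle}$. Finally $\langle\gamma-\gamma_0,\omega'(L)-\omega(L)\rangle=\nu_j\zeta(L)$.
\end{proof}

Define a finite measure on paths on $[0,t]$ by
\[
\mathbb M_t(G):=\E\Big[\frac1{h(t,X(t))}\int_{\Gamma_{\bj}(t,X(t))}G\big(\Inv^x_{\bj}(X|_{[0,t]})\big)\,e^{-\nu\cdot x}dx\Big].
\]
Let $\mathbb M_t\otimes\mathsf P$ be the measure obtained by continuing the path with independent Brownian increments of drift $\gamma$.

\begin{lemma}[Domination]\label{lem:dom}
For every $t>0$ we have $m_w\,\mathrm{Law}(Y_w)\leq\mathbb M_t\otimes\mathsf P$.
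\end{lemma}

\begin{proof}
Let $T>t$. Fix $X|_{[0,t]}$ and put $z=(t,X(t))$. Let $x\in\Gamma_{\bj}(z)$ and continue $\Inv^x_{\bj}(X|_{[0,t]})$ by a path $\omega$ on $[0,T-t]$.

In the notation \eqref{eq:iter} for the word $\bj$, we have $a_{j_k}\eta_{k-1}(t)+\xi_k(t)=\varphi_k(x,z)$. After time $t$, the $k$-th Pitman transform therefore acts on increments as the map of Lemma~\ref{lem:burke}, with $\varphi=\varphi_k(x,z)$. Let $\omega'$ be the final output. Put $x'_k=x_k+\zeta_k(T-t)$ and $z'=z+(T-t,\omega'(T-t))$. Then $\varphi'_k=\varphi_k(x',z')$.

These formulas define a map $(x,\omega)\mapsto(x',\omega')$ on the whole set $\{x\in\R^n:\varphi(x,z)\geq0\}$. The change of variables $x\mapsto\varphi(x,z)$ preserves Lebesgue measure. Applying Lemma~\ref{lem:burke} $n$ times, we see that the map is injective and sends
\[
\mathbf 1_{\varphi(x,z)\geq0}\,e^{-\nu\cdot x}dx\,\mathsf P(d\omega)
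\quad\text{to}\quad
\mathbf 1_{\varphi(x',z')\geq0}\,e^{-\nu\cdot x'}dx'\,\mathsf P(d\omega').
\]
Suppose that the continuation $X'$ of $X|_{[0,t]}$ by $\omega'$ is strictly dominant, and that $x'\in\Gamma_{\bj}(z')$. By Lemma~\ref{lem:cont}(a), the preimage of $(x',\omega')$ has $x\in\Gamma_{\bj}(z)$, and the corresponding path is $\Inv^{x'}_{\bj}X'$.

Since $X$ is an $h$-transform, the law of $X|_{[0,T]}$ weighted by $1/h(T,X(T))$ is the law of $X|_{[0,t]}$ weighted by $1/h(t,X(t))$, continued by $\mathsf P$ and restricted to the paths which stay in $\mathcal C$. Hence $\mathbb M_T\leq\mathbb M_t\otimes\mathsf P$ on paths on $[0,T]$.

Let $G\geq0$ depend on a bounded time interval. By $h\leq1$, Lemma~\ref{lem:cont}(c) and Fatou's lemma,
\[
m_w\,\E\,G(Y_w)\leq\liminf_{T\to\infty}\mathbb M_T(G)\leq(\mathbb M_t\otimes\mathsf P)(G).
\]
The inequality extends to all $G\geq0$ by the monotone class theorem.
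\end{proof}

\paragraph{Small times}

\begin{lemma}[Uniform estimate near the apex]\label{lem:small}
Let $\pi$ be strictly dominant on $[0,t]$, and let $x$ have density proportional to $e^{-\nu\cdot x}$ on $\Gamma_{\bj}(t,\pi(t))$. Put $\eta=\Inv^x_{\bj}\pi$. For $0<u\leq1$ we have $\mathbb P(\sup_{[0,t]}|\eta|>u)\leq Ct/u^2$, uniformly in $w$ and $\pi$.
\end{lemma}

\begin{proof}
Put $\varepsilon_i=-\min_{[0,t]}a_i\eta$ and $\chi_i(y)=y\tanh(\nu_iy/2)$. We claim that
\begin{equation}\label{eq:string}
\E\,\chi_i(\varepsilon_i/2)\leq4\,\E\,a_i\eta(t).
\end{equation}
By approximation it is enough to prove this for a rescaled Demazure crystal, with weights $e^{-\nu\cdot x}$.

Condition on the $i$-string of $\eta$, and let $L$ be its length. By (D1), the crystal meets this string in the set $\varepsilon_i\in\{0,1/N,\dots,l\}$, for some $l\leq L$. There the weight is proportional to $e^{-\nu_i\varepsilon_i}$, and $a_i\eta(t)=L-2\varepsilon_i\geq l-2\varepsilon_i$. Pairing $\varepsilon_i$ with $l-\varepsilon_i$ gives
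\[
\E[l-2\varepsilon_i]=\E\,\chi_i(l-2\varepsilon_i)\geq\tfrac14\chi_i(l/2),
\]
because $\varepsilon_i\leq l/4$ with conditional probability at least $1/4$. Since $\varepsilon_i\leq l$, this proves \eqref{eq:string}.

Summing with \eqref{eq:marks} gives $\E\min(\varepsilon_i^2,\varepsilon_i)\leq Ct$ for every $i$. The vectors $\alpha_i^\vee$ positively span $V$, so $\sup_{[0,t]}|\eta|\leq C(t+\max_i\varepsilon_i)$. Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:vol} and \eqref{eq:invh}, the total mass of $\mathbb M_t$ is at most $m_w(1+C\epsilon_we^{\lambda/t})$. By Lemma~\ref{lem:dom}, the law of $Y_w$ is then within $C\epsilon_we^{\lambda/t}$, in total variation, of the normalized measure $\mathbb M_t\otimes\mathsf P$.

Under this measure the increments after $t$ are those of $B$. By Lemma~\ref{lem:small}, the path is bounded by $u$ on $[0,t]$ outside an event of probability $Ct/u^2$. The same bound holds for $B$. This proves (i) and (ii) for $Y_w$, with $\epsilon_w$ in place of $1/n$.

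Now average over $w=v_n$, using Lemma~\ref{lem:chain}. The choice $t=2\lambda/\log n$ and $u=t^{1/4}$ gives convergence. The identity $\Pit_{\bj}Y_n=X$ is Lemma~\ref{lem:cont}(a).
\end{proof}

\section{String parameters via last passage percolation}\label{sec:lpp}

\subsection{A Greene formula}

\paragraph{A lattice of modules}
Fix $i\in I$. Take a tree whose vertices are coloured by $I$, with a root $o$ of colour $i$, such that each vertex of colour $j$ has exactly $-\langle\alpha_j^\vee,\alpha_k\rangle$ neighbours of colour $k\neq j$, and none of colour $j$. It is built outwards from $o$. We write $a_u$ for $a_j$ when $u$ has colour $j$.

A \emph{walk from $u$} is a sequence of adjacent vertices $(u_0,\dots,u_k)$ with $u_0=u$ and $u_k=o$. Let $E_u$ be the space of finitely supported real functions $g$ on the walks from $u$ such that
\[
\sum_{v\sim u_l}g(u_0,\dots,u_l,v,u_l,\dots,u_k)=0
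\]
for every such walk and every $l$. For $v\sim u$, define $\partial_{uv}:E_u\to E_v$ by $\partial_{uv}g(\mathbf p)=g(u,\mathbf p)$.

A \emph{module} is a family of subspaces $M_u\subset E_u$, of finite total dimension, which is stable under the maps $\partial_{uv}$. Sums and intersections of modules are modules. The functions supported on walks with fewer than $k$ steps form a module $E^{(k)}$. Every module is contained in some $E^{(k)}$.

Put $\tilde M_u=\R^{\delta_{uo}}\oplus\bigoplus_{v\sim u}M_v$, and define $\tilde E_u$ likewise. Let $\mathrm{out}:E_u\to\tilde E_u$ send $g$ to $(\partial_{uv}g)_v$, together with the value of $g$ at the trivial walk if $u=o$. Let $\mathrm{in}:\tilde E_u\to E_u$ send $(g_v)_v$ to $\sum_v\partial_{vu}g_v$, ignoring the scalar coordinate. By the definition of $E_u$, the map $\mathrm{out}$ is injective and its image is the kernel of $\mathrm{in}$. The spaces
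\[
L_u(M):=\mathrm{in}(\tilde M_u),\qquad U_u(M):=\mathrm{out}^{-1}(\tilde M_u)
\]
therefore satisfy
\begin{equation}\label{eq:LU}
L_u(M)\subset M_u\subset U_u(M),\qquad\dim L_u(M)+\dim U_u(M)=\dim\tilde M_u .
\end{equation}
They depend only on the components of $M$ at the neighbours of $u$. If at every vertex $u$ of one colour we replace $M_u$ by any space between $L_u(M)$ and $U_u(M)$, we get a module.

Let $S_jM$ be the module obtained by choosing $U_u(M)$ at all vertices of colour $j$. For a finite word, set $F_{\bi}:=S_{i_1}\cdots S_{i_n}0$. The operators $S_j$ are monotone and enlarge modules. Applying each of them at least once to $E^{(k)}$ gives a module containing $E^{(k+1)}$. Every proper standard parabolic subgroup of $W$ is finite, so every long enough factor of a reduced word contains all letters. Hence
\begin{equation}\label{eq:exhaust}
F_{\bi}\supset E^{(k)}\quad\text{for all sufficiently long reduced words }\bi .
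\end{equation}

\paragraph{Last passage values}
Let $F$ be a module. A \emph{trajectory} in $F$ on $[\sigma,t]$ is a nonincreasing right-continuous family of modules $M(s)\subset F$, $s\geq\sigma$, which is zero for $s\geq t$. Its \emph{weight} is
\[
-\sum_u\int_\sigma^t\dim M_u(s)\;d(a_u\eta)(s).
\]
The integrands are step functions, so this is a finite sum of increments. Let $H_F(\sigma,t)$ be the largest weight. It is attained, since there are finitely many possible sequences of dimension vectors and the jump times range over a compact set. It is continuous in $\eta$, and depends only on the increments of $\eta$ on $[\sigma,t]$.

\begin{theorem}[Greene formula]\label{thm:greene}
For every path and every word $\bi$ of length $n$,
\[
\sum_{k\leq n,\ i_k=i}\xi_k(t)=H_{F_{\bi}}(0,t).
\]
\end{theorem}

\begin{proof}
Let $F'=S_jF$, $f=a_j\eta$ and $\xi(s)=-\min_{[0,s]}f$. By induction on $n$ it suffices to prove, for last passage values on $[0,t]$,
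\begin{equation}\label{eq:step}
H_{F'}[\eta]=H_{F'}[\Pit_j\eta]+\delta_{ij}\,\xi(t),\qquad
H_{F'}[\Pit_j\eta]=H_F[\Pit_j\eta].
\end{equation}
Fix the components of colour different from $j$ of a trajectory in $F'$. We optimize over the others, one vertex at a time.

Let $u$ have colour $j$. For $0\leq s<t$ put $L(s)=L_u(M(s))$ and $U(s)=U_u(M(s))$. Extend $L$, $M_u$ and $U$ by $F'_u$ for $s<0$ and by $0$ for $s\geq t$. Two chains of subspaces have a common adapted basis. So $F'_u$ has a basis whose $l$-th vector lies in $L(s)$ exactly when $s<p_l$, and in $U(s)$ exactly when $s<q_l$, where $0\leq p_l\leq q_l\leq t$.

The admissible $M_u$ are the nonincreasing families between $L$ and $U$. Such a family contributes $-\sum_lf(t_l)$, where the $t_l\in[0,t]$ are the times at which its dimension drops, counted with multiplicity. The number of $t_l$ in an interval $[p,q]$ is
\[
\dim\frac{M_u(p^-)}{M_u(q)}\ \geq\ \dim\frac{L(p^-)}{L(p^-)\cap U(q)}\ =\ \#\{l:[p_l,q_l]\subset[p,q]\}.
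\]
For a level $y$, apply this to each component of the union of those $[p_l,q_l]$ on which $f>y$. This gives $\#\{l:f(t_l)>y\}\geq\#\{l:\min_{[p_l,q_l]}f>y\}$. Integrating over $y$, the contribution is at most
\[
-\sum_l\min_{[p_l,q_l]}f .
\]
Equality is reached by removing the $l$-th basis vector at a minimizing time.

Now let $l$ range over the bases at all vertices of colour $j$, and replace $\eta$ by $\Pit_j\eta$. By \eqref{eq:min}, the optimal contribution of colour $j$ decreases by $\sum_l(\xi(p_l)+\xi(q_l))$. At a vertex $v$ of another colour, $a_v\eta$ decreases by $\xi$ times the number of neighbours of colour $j$. By \eqref{eq:LU}, the contribution of the other colours therefore increases by
\[
\int_0^t\Big(\sum_{u\text{ of colour }j}\dim\tilde M_u(s)-\delta_{ij}\Big)d\xi(s)
=\sum_l\big(\xi(p_l)+\xi(q_l)\big)-\delta_{ij}\,\xi(t).
\]
This proves the first identity in \eqref{eq:step}.

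The function $a_j\Pit_j\eta$ is nonnegative and vanishes at $0$. For the path $\Pit_j\eta$ we may therefore remove at time $0$ every vector with $p_l=0$. Then $M_u(0)=L(0)\subset L_u(F)\subset F_u$, so the trajectory lies in $F$. This proves the second identity.
\end{proof}

Define $D^F(\sigma;s,t):=H_F(\sigma,t)-H_F(\sigma,s)\geq0$ for $\sigma\leq s\leq t$.

\begin{lemma}[Monotonicity]\label{lem:quad}
The quantity $D^F(\sigma;s,t)$ is nondecreasing in $F$ and in $\sigma$.
\end{lemma}

\begin{proof}
Let $F\subset F'$ and $\sigma\leq\sigma'\leq s$. Let $M$ be optimal for $H_F(\sigma,t)$ and $N$ for $H_{F'}(\sigma',s)$. The family equal to $M$ before $\sigma'$ and to $M\cap N$ afterwards is a trajectory in $F$ on $[\sigma,s]$. The family $M+N$ is a trajectory in $F'$ on $[\sigma',t]$. The sum of the dimensions at each vertex is unchanged, and so is the total weight. Hence
\[
H_F(\sigma,t)+H_{F'}(\sigma',s)\leq H_F(\sigma,s)+H_{F'}(\sigma',t).\qedhere
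\]
\end{proof}

The proofs of Theorem~\ref{thm:greene} and Lemma~\ref{lem:quad} work for any generalized Cartan matrix. The next subsection uses the affine structure.

\subsection{Trajectories coming down from infinity}

Let $d_j(M)$ be the total dimension of $M$ at the vertices of colour $j$, and put $\mu(M)=\sum_jd_j(M)\alpha_j^\vee\in V$.

\begin{lemma}[Quadratic bound]\label{lem:parab}
Every module satisfies $|\mu(M)|^2\leq|\alpha_i^\vee|^2d_i(M)$. Moreover $\dim F_{\bi}\leq Cn^2$ for words of length $n$.
\end{lemma}

\begin{proof}
Put $\mathcal Q(M)=|\mu(M)|^2-|\alpha_i^\vee|^2d_i(M)$. If $M\neq0$, choose $g\in M_u$ whose support contains a walk of the greatest length occurring in $M$. Then $g\notin L_u(M)$. Let $j$ be the colour of $u$. Let $M^-$ and $M^+$ be obtained by choosing $L$ and $U$ respectively at all vertices of colour $j$.

Write $\mu'=\sum_{k\neq j}d_k\alpha_k^\vee$. By \eqref{eq:LU}, $d_j(M^-)+d_j(M^+)=\delta_{ij}-\langle\alpha_j,\mu'\rangle$. As a function of $d_j$,
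\[
\mathcal Q=|\alpha_j^\vee|^2\,d_j\big(d_j+\langle\alpha_j,\mu'\rangle-\delta_{ij}\big)+\text{constant}.
\]
This is convex and takes the same value at $M^-$ and $M^+$. So $\mathcal Q(M)\leq\mathcal Q(M^-)$. Since $\dim M^-<\dim M$, induction gives $\mathcal Q\leq0$.

If $F'=S_jF$, then $(\dim F'-\dim F)|\alpha_j^\vee|=|\mu(F')-\mu(F)|\leq C\sqrt{\dim F'}$. Hence $\sqrt{\dim F'}-\sqrt{\dim F}\leq C$, which gives the second assertion.
\end{proof}

Set $D_i(\sigma;s,t):=\sup_FD^F(\sigma;s,t)$, where the index recalls the colour of the root. This is an increasing limit along the modules $E^{(k)}$, so it is additive in the interval $[s,t]$.

\begin{proposition}[Finiteness and continuity]\label{prop:finite}
For the path $B$, almost surely, $D_i(0;s,t)$ is finite and continuous on $\{0<s\leq t\}$. For fixed $0<s\leq t$, almost surely, $D_i(\sigma;s,t)$ decreases to $D_i(0;s,t)$ as $\sigma\downarrow0$.
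\end{proposition}

\begin{proof}
Fix $T$. In this proof $K$ denotes constants which may depend on $T$ and on the $1/3$-H\"older norm of $\tilde B(s)=B(s)-\gamma s$ on $[0,T]$. They do not depend on $F$.

Let $t\leq T$, let $M$ be optimal for $H_F(0,t)$, and put $d(s)=\dim M(s)$. The weight collected on $[s,t]$ is nonnegative, since otherwise we could set $M=0$ from time $s$ on. As $a_j(1,\gamma)\geq c$ for all $j$, this gives
\[
c\int_s^td(u)\,du\leq\Big|\int_s^t\langle\mu(M(u)),d\tilde B(u)\rangle\Big| .
\]
Suppose $d=d(s)\geq1$. The polygonal interpolation of $\tilde B$ with mesh $d^{-1/2}$ has uniform error at most $Kd^{-1/6}$ and speed at most $Kd^{1/3}$. On $[s,t]$, the function $\mu(M(\cdot))$ has total variation at most $Cd$. By Lemma~\ref{lem:parab} its norm is at most $Cd^{1/2}$. Therefore
\[
\int_s^td(u)\,du\leq K\,d(s)^{5/6}.
\]
It follows that $d(\cdot)$ spends a time at most $K2^{-k/6}$ in $(2^k,2^{k+1}]$. These times are summable. So $d(s)\leq\bar d(s)$ for a finite nonincreasing function $\bar d$ on $(0,T]$ which does not depend on $F$ or $t$.

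The weight collected by $M$ before $s$ is at most $H_F(0,s)$. Hence
\[
D^F(0;s,t)\leq\bar d(s)\,\max_j\operatorname{osc}_{[s,t]}a_jB .
\]
Together with additivity, this proves the first assertion.

By Lemma~\ref{lem:quad}, $D_i(\sigma;s,t)$ decreases to a limit which is at least $D_i(0;s,t)$. By stationarity of increments, $D_i(\sigma;s,t)$ has the law of $D_i(0;s-\sigma,t-\sigma)$, which tends to $D_i(0;s,t)$. The limit thus has the same law as $D_i(0;s,t)$, so the two are almost surely equal.
\end{proof}

\section{The Robinson--Schensted correspondence}\label{sec:RS}

\subsection{The bijection}

Fix an infinite word $\bi$ all of whose prefixes are reduced. Apply \eqref{eq:iter} to $\eta=B$, and put $\Xi_k=\xi_k(\infty)$. Since $a_jB(t)\to\infty$ for all $j$, induction on $k$ shows that each $\xi_k$ is eventually constant in time. In particular $\Xi_k<\infty$.

\begin{theorem}[Robinson--Schensted correspondence]\label{thm:RS}
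There are a process $Z$, adapted to $B$ and not depending on the choice of $\bi$, and random vectors $J_n\in V$ with the following properties.
\begin{itemize}
\item[(i)] The process $Z$ has the law of $X$. Almost surely, for every $s>0$ and all large $n$,
\[
\Pit_{i_n}\cdots\Pit_{i_1}B=Z+J_n\quad\text{on }[s,\infty).
\]
\item[(ii)] The sequence $\Xi$ is independent of $Z$. Its law $Q$ is the limit of the law of $\xi^{\bi}(\pi_n)$, in the sense of finite-dimensional distributions.
\item[(iii)] The vectors $J_n$ are determined by $\Xi$. Almost surely, for all $n\geq0$ and $j\in I$,
\begin{equation}\label{eq:J}
\langle\alpha_j^\vee,J_n\rangle=-\liminf_{k\to\infty,\ i_k=j}\Big(\Xi_k+\sum_{n<l<k}\langle\alpha_j^\vee,\alpha_{i_l}\rangle\,\Xi_l\Big).
\end{equation}
\item[(iv)] Almost surely, for every $s>0$ and all large $n$,
\[
B=\Inv_{i_1}^{\Xi_1}\cdots\Inv_{i_n}^{\Xi_n}(Z+J_n)\quad\text{on }[s,\infty).
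\]
\end{itemize}
Thus $B\mapsto(Z,\Xi)$ is an isomorphism from $\mathsf P$ onto $\mathrm{Law}(X)\otimes Q$. In particular, \eqref{eq:J} and (iv), applied to $X$ and an independent sample of $Q$, produce exactly a Brownian motion with drift $\gamma$.
\end{theorem}

For $r=1$, the vector $-J_n$ is asymptotically the L\'evy correction of \cite{BD}.

\subsection{Proof of Theorem~\ref{thm:RS}}

\paragraph{The law of the pair}
Use Theorem~\ref{thm:converse} with $t_n=2\lambda/\log n$ to realize all the $Y_n$ on the same space as $B$. Write $X_n=\Pit_{\bj}Y_n$ for the copy of $X$ from which $Y_n$ is built. Along a subsequence, almost surely, $\sup_{[0,\infty)}|Y_n-B|\to0$, and $Y_n-B$ is constant on $[t_n,\infty)$ for large $n$.

For a colour $i$, let $F_n=F_{\bj}$ be the module of the word used for $Y_n$. Take rationals $0<\sigma<s<t$ and an integer $k$. By Lemma~\ref{lem:quad} and \eqref{eq:exhaust}, for large $n$,
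\[
D^{E^{(k)}}(0;s,t)[Y_n]\leq D^{F_n}(0;s,t)[Y_n]\leq D^{F_n}(\sigma;s,t)[Y_n]\leq D_i(\sigma;s,t)[B].
\]
The last step holds because $Y_n$ and $B$ have the same increments after $\sigma$. Let $n\to\infty$, then $k\to\infty$ and $\sigma\to0$. By Proposition~\ref{prop:finite}, $D^{F_n}(0;s,t)[Y_n]$ tends to $D_i(0;s,t)[B]$. By Theorem~\ref{thm:greene},
\begin{equation}\label{eq:Z}
X_n(t)-X_n(s)\longrightarrow B(t)-B(s)+\sum_{i\in I}D_i(0;s,t)\,\alpha_i .
\end{equation}
Since $|X_n(s)|\leq Cs$, the processes $X_n$ converge at rational times. The limit extends to a continuous path $Z$ with $Z(0)=0$, whose increments are the right side of \eqref{eq:Z}. This path is adapted to $B$, does not involve $\bi$, and has the law of $X$.

By Lemmas~\ref{lem:cont}(b) and \ref{lem:chain}, $\xi^{\bi}(Y_n)=\xi^{\bi}(\pi_n)$, which is independent of $X_n$. Each string parameter is Lipschitz for the uniform norm on $[0,\infty)$. So $\xi^{\bi}(Y_n)\to\Xi$ coordinatewise, in probability along the whole sequence. This proves (ii).

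\paragraph{Stabilization}
By Theorem~\ref{thm:greene} and \eqref{eq:exhaust}, $D_i(0;\sigma,t)=\sum_{k:\,i_k=i}(\xi_k(t)-\xi_k(\sigma))$. Thus, for $0<\sigma\leq t$,
\[
\rho_n(t):=\sum_{k>n}\big(\xi_k(t)-\xi_k(\sigma)\big)
\]
is continuous and nondecreasing in $t$, and tends to $0$ as $n\to\infty$. For $k\geq n$, the increments of $\eta_k$ and of $Z$ over $[\sigma,t]$ differ by at most $C\rho_n(t)$.

Fix $s>0$. Since $Z$ is strictly dominant, $\beta:=\min_j\inf_{t\geq s}a_jZ(t)$ is positive. Choose $\sigma<s$ with $a_jZ(\sigma)\leq\beta/3$ for all $j$. For $t\geq s$, $k\geq n$ and all $j$,
\[
a_j\eta_k(t)-a_j\eta_k(\sigma)\geq2\beta/3-C\rho_n(t).
\]
Choose $n$ with $C\rho_n(s)<\beta/3$. As long as $C\rho_n(t)<2\beta/3$, no $a_j\eta_k$ with $k\geq n$ is at its running minimum. So no $\xi_k$ with $k>n$ increases, and $\rho_n$ stays constant. By continuity, $\rho_n=\rho_n(s)$ on all of $[s,\infty)$. We have shown that, for all large $k$,
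\begin{equation}\label{eq:stab}
\xi_k=\Xi_k\quad\text{and}\quad\eta_k-Z\text{ is constant}\qquad\text{on }[s,\infty).
\end{equation}
It follows that $J_0:=\lim_{t\to\infty}(B-Z)(t)$ exists, and that the constant in \eqref{eq:stab} is $J_k:=J_0+\sum_{l\leq k}\Xi_l\alpha_{i_l}$. This proves (i).

We have $\eta_{k-1}=\Inv_{i_k}^{\Xi_k}\eta_k$, and inverse transforms depend only on the future. So (iv) follows from (i).

\paragraph{Recovering the translation}
Put $\psi_k=\Xi_k+\langle\alpha_{i_k}^\vee,J_{k-1}\rangle$. Formula \eqref{eq:J} says that, for every $j$, the lower limit of $\psi_k$ along $\{k:i_k=j\}$ is zero.

By \eqref{eq:stab}, for every $s>0$ and large $k$,
\[
\psi_k=\xi_k(s)+a_{i_k}\eta_{k-1}(s)-a_{i_k}Z(s)\geq-Cs .
\]
Thus $\liminf_k\psi_k\geq0$.

Next, Theorem~\ref{thm:greene} and Lemma~\ref{lem:parab} give $\sum_{k\leq n}\xi_k(s)\leq Cn^2\max_j\operatorname{osc}_{[0,s]}a_jB$. Since $s$ is arbitrary, \eqref{eq:stab} yields
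\begin{equation}\label{eq:on2}
\sum_{k\leq n}\Xi_k=o(n^2).
\end{equation}

Let $\hat J_n=(0,J_0,0)+\sum_{k\leq n}\Xi_k\hat\alpha_{i_k}$, which lies in the span of the $\hat\alpha_i$. Then $\hat J_k=s_{i_k}\hat J_{k-1}+\psi_k\hat\alpha_{i_k}$, so
\[
\hat J_n=s_{i_n}\cdots s_{i_1}\hat J_0+\sum_{k\leq n}\psi_k\,\beta_{k,n},
\qquad\beta_{k,n}=s_{i_n}\cdots s_{i_{k+1}}\hat\alpha_{i_k}.
\]
Since the word is reduced, the $\beta_{k,n}$ are distinct positive real roots.

Apply the height $\mathrm{ht}$, the linear form equal to $1$ on each $\hat\alpha_i$. On this span, a reflection preserves the norm of the $V$-component, and changes the height by at most $C$ times that norm. Hence $\mathrm{ht}\,\beta_{k,n}\leq Cn$, and
\[
\sum_{k\leq n}\Xi_k=\sum_{k\leq n}\psi_k\,\mathrm{ht}\,\beta_{k,n}+O(n).
\]
The negative terms on the right add up to $o(n^2)$.

Suppose that $\psi_k\geq\epsilon>0$ for all large $k$ with $i_k=j$. For large $n$, at least $cn$ such indices are at most $n$, because each letter occurs with bounded gaps. There are at most $Cy$ positive real roots of height at most $y$. So the heights of the corresponding $\beta_{k,n}$ add up to at least $cn^2$. This contradicts \eqref{eq:on2}, and proves (iii).

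By (iii) and (iv), $B$ is a measurable function of $(Z,\Xi)$. The last assertions of the theorem follow. \qed

\subsection{What the Pitman transforms forget}

\begin{corollary}[Tail $\sigma$-field]\label{cor:tail}
Up to null sets,
\[
\sigma(\Pit_{i_n}\cdots\Pit_{i_1}B)=\sigma(Z,\Xi_{n+1},\Xi_{n+2},\dots)
\qquad\text{and}\qquad
\bigcap_n\sigma(\Pit_{i_n}\cdots\Pit_{i_1}B)=\sigma(Z).
\]
\end{corollary}

\begin{proof}
The path $\eta_n$ determines $\Xi_k$ for $k>n$, and it determines $Z$ by (i). Conversely, by \eqref{eq:J} these variables determine $J_k$ for $k\geq n$, and then $\eta_n$ as in (iv).

By \eqref{eq:stab}, a tail event of $(\Xi_k)$ almost surely equals the corresponding tail event of $(\xi_k(s))$, for every $s>0$. It is therefore trivial, by Blumenthal's zero-one law. Since $\Xi$ is independent of $Z$, the second identity follows from the first.
\end{proof}

We end with what is not proved here. The drift must be interior to $A$, since on a wall some string parameters are infinite. In rank at least two, $Q$ is obtained as the limit of the explicit laws coming from \eqref{eq:chain}, and we have no closed formula for it. Finally, Lemma~\ref{lem:chain} provides for each $n$ a deterministic $w$ of length $n$ with $\epsilon_w\leq C/n$, but we do not know whether $\epsilon_w\to0$ along every sequence with $\ell(w)\to\infty$.

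\begin{thebibliography}{99}
\bibitem{BKT} P. Baumann, J. Kamnitzer and P. Tingley. Affine Mirkovi\'c--Vilonen polytopes. \emph{Publ. Math. IH\'ES} 120 (2014).
\bibitem{BBO} Ph. Biane, Ph. Bougerol and N. O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005), 127--167.
\bibitem{BBO2} Ph. Biane, Ph. Bougerol and N. O'Connell. Continuous crystal and Duistermaat--Heckman measure for Coxeter groups. \emph{Adv. Math.} 221 (2009).
\bibitem{BD} Ph. Bougerol and M. Defosseux. Pitman transforms and Brownian motion in the interval viewed as an affine alcove. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022). arXiv:1808.09182.
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{D1} M. Defosseux. Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers. \emph{Probab. Theory Related Fields} 165 (2016), 649--665.
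\bibitem{D2} M. Defosseux. Brownian sheet and time inversion -- From $G$-orbit to $L(G)$-orbit. arXiv:2107.08854.
\bibitem{D3} M. Defosseux. Brownian paths in an alcove and the Littelmann path model. arXiv:2103.15656.
\bibitem{DH} M. Defosseux and C. Herent. A converse to Pitman's theorem for a space-time Brownian motion in a type $A_1^1$ Weyl chamber. arXiv:2211.03439.
\bibitem{F} S. Franceschi. Martin boundary of a space-time Brownian motion with drift killed at the boundary of a moving cone. arXiv:2404.16679.
\bibitem{GLS} C. Gei\ss, B. Leclerc and J. Schr\"oer. Kac--Moody groups and cluster algebras. \emph{Adv. Math.} 228 (2011).
\bibitem{Kac} V. Kac. \emph{Infinite dimensional Lie algebras}. Third edition, Cambridge University Press, 1990.
\bibitem{K1} M. Kashiwara. The crystal base and Littelmann's refined Demazure character formula. \emph{Duke Math. J.} 71 (1993), 839--858.
\bibitem{K2} M. Kashiwara. Similarity of crystal bases. \emph{Contemp. Math.} 194 (1996), 177--186.
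\bibitem{Kn} A. Knutson. A compactly supported formula for equivariant localization and simplicial complexes of Bia\l ynicki-Birula decompositions. \emph{Pure Appl. Math. Q.} 6 (2010).
\bibitem{LLP1} C. Lecouvey, E. Lesigne and M. Peign\'e. Conditioned random walks from Kac--Moody root systems. \emph{Trans. Amer. Math. Soc.} 368 (2016). arXiv:1306.3082.
\bibitem{LLP2} C. Lecouvey, E. Lesigne and M. Peign\'e. Harmonic functions on multiplicative graphs and inverse Pitman transform on infinite random paths. \emph{Ann. Fac. Sci. Toulouse Math.} 27 (2018), 629--666.
\bibitem{L1} P. Littelmann. A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras. \emph{Invent. Math.} 116 (1994), 329--346.
\bibitem{L2} P. Littelmann. Paths and root operators in representation theory. \emph{Ann. of Math.} 142 (1995), 499--525.
\bibitem{L3} P. Littelmann. Cones, crystals, and patterns. \emph{Transform. Groups} 3 (1998), 145--179.
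\bibitem{OY} N. O'Connell and M. Yor. A representation for non-colliding random walks. \emph{Electron. Commun. Probab.} 7 (2002), 1--12.
\bibitem{P} J. Pitman. One-dimensional Brownian motion and the three-dimensional Bessel process. \emph{Adv. Appl. Probab.} 7 (1975), 511--526.
\end{thebibliography}

\end{document}
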